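\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Upper bounds on Liouville first passage percolation\\ via a random Koch curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h_\delta$ be the circle average process of a planar Gaussian free field. Ding and Goswami showed that, for small $\gamma>0$, the expected distance between two points in the metric $\e^{\gamma h_\delta(z)}|dz|$ is at most $\delta^{c\gamma^{4/3}/\log\gamma^{-1}}$, which conflicts with Watabiki's prediction. We give a short proof of the stronger bound $\delta^{c\gamma^{4/3}}$. Our path is a Koch curve in which each segment bends left or right according to the sign of one linear functional of the field. The functionals attached to a segment and its ancestors are exactly independent, so the expected weight is given by a product formula. The same computation yields the corresponding bounds for the Liouville graph distance and for the discrete Gaussian free field, again without the logarithm.
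\end{abstract}

\section{Introduction}

Liouville first passage percolation (LFPP) is the shortest path problem in which length is weighted by the exponential of a regularized Gaussian free field (GFF). Ding and Goswami \cite{DG19} discovered that at high temperature a path can gain much more from the field than had been predicted in the physics literature. The purpose of this article is to derive their result, in a slightly sharper form, from a first moment computation.

We work in the setting of \cite{DG19}. Let $\U\subseteq\R^2$ be a bounded domain with smooth boundary, and let $\U_\epsilon$ consist of the points of $\U$ at distance more than $\epsilon$ from $\partial\U$. Throughout, $V=[0,1]^2\subseteq\U_\epsilon$ for a fixed $\epsilon>0$. Let $h$ be the GFF on $\U$ with Dirichlet boundary condition. Its covariance kernel is $\pi G_\U$, where $G_\U$ is the Green's function of standard Brownian motion killed on leaving $\U$; thus $\pi G_\U(u,u')\sim\log|u-u'|^{-1}$ near the diagonal. We write $h_\delta(u)$ for the average of $h$ on the circle of radius $\delta$ about $u$, and we take the continuous version of this process \cite{DS11}. For $\gamma>0$ and $\delta<\epsilon$, the \emph{LFPP distance} on $V$ is
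\[
D^\U_{\gamma,\delta}(v,w)=\inf_P\int_P\e^{\gamma h_\delta(u)}|du|\,,
\]
with the infimum taken over piecewise $C^1$ paths in $V$ from $v$ to $w$. We call the integral the \emph{weight} of $P$.

\begin{theorem}\label{thm:main}
There are absolute constants $c^*,\gamma_0>0$ with the following property. For each $0<\gamma\le\gamma_0$ there is $\delta_{\gamma,\U,\epsilon}>0$ such that
\[
\max_{v,w\in V}\E D^\U_{\gamma,\delta}(v,w)\le\delta^{c^*\gamma^{4/3}}\qquad\mbox{for all }0<\delta\le\delta_{\gamma,\U,\epsilon}\,.
\]
\end{theorem}

This implies the main result \cite[Theorem 1.1]{DG19}, in which the exponent is $c^*\gamma^{4/3}/\log\gamma^{-1}$. The other two theorems of that paper improve in the same way.

The Liouville quantum gravity (LQG) measure $M_\gamma$ is the almost sure weak limit, as $j\to\infty$, of
\begin{equation}\label{eq:LQG}
M_{\gamma,j}(du)=2^{-j\gamma^2/2}\e^{\gamma h_{2^{-j}}(u)}du\,;
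\end{equation}
see \cite{DS11}. An \emph{$(M_\gamma,\delta)$-ball} is a closed Euclidean ball in $\U$ with rational center and $M_\gamma$-mass at most $\delta^2$. For $v\ne w$, the \emph{Liouville graph distance} $\tilde D^\U_{\gamma,\delta}(v,w)$ is the least number of such balls needed to cover some path from $v$ to $w$. For $v=w$ it is zero.

\begin{theorem}\label{thm:LQG}
With the same quantifiers as in Theorem~\ref{thm:main},
\[
\max_{v,w\in V}\E\tilde D^\U_{\gamma,\delta}(v,w)\le\delta^{-1+c^*\gamma^{4/3}}\,.
\]
\end{theorem}

Next, let $V_N\subseteq\Z^2$ be a square box of side length $N$, and let $\partial V_N$ be the set of its vertices with a neighbor outside $V_N$. The discrete GFF $\{\eta_u:u\in V_N\}$ is the centered Gaussian process that vanishes on $\partial V_N$ and whose covariance is the Green's function of simple random walk killed on $\partial V_N$. For a square box $S\subseteq V_N$ and distinct $v,w\in S$, let $D^S_{\gamma,N}(v,w)$ be the minimum of $\sum_{u\in P}\e^{\gamma\eta_u}$ over nearest neighbor paths $P$ in $S$ from $v$ to $w$. Put $D^S_{\gamma,N}(v,v)=0$.

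\begin{theorem}\label{thm:discrete}
There are absolute constants $c^*,\gamma_0>0$ such that for $0<\gamma\le\gamma_0$, all $N$ larger than some $N_\gamma$, and every square box $S\subseteq V_N$,
\[
\max_{v,w\in S}\E D^S_{\gamma,N}(v,w)\le N^{1-c^*\gamma^{4/3}}\,.
\]
\end{theorem}

Taking $S$ to be $V_N$ or an inner box gives Theorem 1.3 and Remark 1.4 of \cite{DG19}, respectively.

\subsection{Discussion on Watabiki's prediction}

Watabiki \cite{W93} proposed that the dimension of $\gamma$-LQG is
\[
1+\gamma^2/4+\sqrt{(1+\gamma^2/4)^2+\gamma^2}=2+O(\gamma^2)\,.
\]
As explained in \cite[Section 1.1]{DG19}, this would make the Liouville graph distance grow like $\delta^{-1+O(\gamma^2)}$, which Theorem~\ref{thm:LQG} rules out for small $\gamma$. Ding and Gwynne \cite{DGw20} later defined the dimension $d_\gamma$ rigorously and recorded the result of \cite{DG19} in the form $d_\gamma\ge2+c\gamma^{4/3}/\log\gamma^{-1}$. With Theorem~\ref{thm:LQG} as the input, this reads $d_\gamma\ge2+c\gamma^{4/3}$. Further bounds on $d_\gamma$ appear in \cite{DGw20,GP19,Ang19,CC26}, but we know of no proof of the high temperature estimate other than the one in \cite{DG19}.

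\subsection{Related works}

The source of the exponent $4/3$ was identified in \cite{DG19}: a detour of slope $\theta$ costs a fraction $\theta^2$ of the length and gains a fraction $\gamma\sqrt\theta$ of the weight. We use the same balance. In \cite{DG19} it is implemented by coupling $h_\delta$ to a white noise approximation, constructing crossings of thin rectangles recursively, joining them with auxiliary crossings, and controlling the errors made in linearizing the exponential. Each step of that recursion changes the scale by a power of $\gamma$, which causes the logarithm.

The construction closest to ours is that of Ding and Wirth \cite{DW23} for the random field Ising model. They grow a polygon by attaching thin triangles to its sides according to the sign of the white noise in each triangle. They also point out the connection with the matching theorems of \cite{AKT84,LS89}. Related multi-scale constructions are used in \cite{OPW25,GGN24}. Two further ingredients are classical. The first is the orthogonality behind L\'evy's construction of Brownian motion. The second is the absorption of an exponential weight into a Cameron--Martin shift, used in this context for example in \cite{DS11,CC26}.

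What we add is a choice of test functions, each affine on the supports of all its descendants. This makes the decisions at different scales exactly independent under the GFF itself. As a result we need no auxiliary field, no estimate on maxima, and no gluing of crossings.

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and lists the facts about the GFF that we use. Section~\ref{sec:construction} defines the path, and Section~\ref{sec:analysis} bounds its weight and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:LQG} and \ref{thm:discrete} are proved in Sections~\ref{sec:LQG} and \ref{sec:discrete}.

\section{An overview of the proof strategy}\label{sec:overview}

Consider replacing the segment $[-1,1]$ by one of the two tents with the same endpoints and apex at height $\pm\theta$. Either choice multiplies the length by $\sqrt{1+\theta^2}$. To choose between them, take a function $f$ that equals the vertical coordinate near the tents and is cut off at height of order $\theta$. The Dirichlet inner product $X$ of $h$ with $f$ has variance of order $\theta$, and its covariance with the field on the upper tent is also of order $\theta$. If we go up when $X<0$ and down otherwise, the field on the chosen tent is therefore lowered by order $\sqrt\theta$ on average. The weight should then be multiplied by about $1+\theta^2/2-c\gamma\sqrt\theta$, which is $1-c'\gamma^{4/3}$ when $\theta$ is a small multiple of $\gamma^{2/3}$.

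We repeat this on both sides of the chosen tent, and continue down to scale $\delta$. All later test functions are supported where $f$ is affine, so they are orthogonal to $f$. Hence the event that a given small segment is used is an intersection of independent events, one per scale. Weighting by $\e^{\gamma h_\delta(u)}$ only shifts the means of the corresponding Gaussian variables. The price is the factor $\E\e^{\gamma h_\delta(u)}\approx\delta^{-\gamma^2/2}$, which is affordable because $\gamma^2\ll\gamma^{4/3}$.

\subsection{Conventions, notations and standard facts}

We identify $\R^2$ with $\mathbb C$ and put $\iota=\sqrt{-1}$. The closed ball of radius $r$ about $u$ is $B_r(u)$, and $d_\U$ is the diameter of $\U$. Constants in $O(\cdot)$ are absolute unless subscripts indicate a dependence. We always assume that $\gamma$ is below a small absolute constant.

For $f\in C_c^\infty(\U)$ let $(h,f)_\nabla=-\frac1{2\pi}(h,\Delta f)$. These variables and the circle averages form a centered Gaussian family. Whenever $B_\delta(u)\subseteq\U$,
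\begin{align}
\cov\big((h,f)_\nabla,(h,g)_\nabla\big)&=\frac1{2\pi}\int\nabla f\cdot\nabla g\,,\label{eq:G1}\\
\cov\big((h,f)_\nabla,h_\delta(u)\big)&=\mbox{the average of $f$ on }\partial B_\delta(u)\,,\label{eq:G2}\\
\var h_\delta(u)&\le\log(d_\U/\delta)\,;\label{eq:G3}
\end{align}
see \cite{S07,DS11}. The first two identities hold because $\pi G_\U$ inverts $-\Delta/2\pi$. The third holds because $G_\U$ is dominated by the Green's function of the disc of radius $d_\U$ about $u$, for which there is equality. Theorem~\ref{thm:main} uses nothing else about the field, apart from the continuity of $h_\delta$.

\section{Inductive construction of light paths}\label{sec:construction}

In this section $\theta\in(0,1/4]$ is arbitrary. It will be tied to $\gamma$ in \eqref{eq:theta}.

\subsection{The geometric framework}

Let $\A=\{-1,1\}^2$. For a letter $a=(\tau,\sigma)\in\A$ define
\[
\psi_a(z)=\tfrac12(\tau+\iota\sigma\theta)+\tfrac12(1-\iota\tau\sigma\theta)z\,.
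\]
This is a similarity of ratio $\rho=\frac12\sqrt{1+\theta^2}$. It maps $[-1,1]$ onto the segment joining $\tau$ to the apex $\iota\sigma\theta$. Thus $\sigma$ selects the upper or lower tent, and $\tau$ selects its left or right side. Note that
\begin{equation}\label{eq:rho}
1\le2\rho\le\e^{\theta^2/2}\,.
\end{equation}
For $z=x+\iota y$ we have
\begin{equation}\label{eq:coordinates}
\re\psi_a(z)=\tfrac12(\tau+x+\tau\sigma\theta y)\,,\qquad \sigma\im\psi_a(z)=\tfrac12(\theta+\sigma y-\tau\theta x)\,.
\end{equation}
Let $R=[-3,3]\times[-8\theta,8\theta]\subseteq B_4(0)$. For $z\in R$, the two quantities in \eqref{eq:coordinates} are at most $2+4\theta^2\le9/4$ and $6\theta$ in absolute value. Therefore (see Figure~\ref{fig:R})
\begin{equation}\label{eq:nested}
\psi_a(R)\subseteq\tfrac34R\qquad\mbox{for all }a\in\A\,.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[semithick,x=1.9cm,y=2.4cm]
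\fill[blue!12] (2.04,0.3)--(1.96,-0.5)--(-1.04,-0.2)--(-0.96,0.6)--cycle;
\draw (-3,-0.8) rectangle (3,0.8);
\draw[dashed] (-2.25,-0.6) rectangle (2.25,0.6);
\draw (-1,0)--(0,0.1)--(1,0)--(0,-0.1)--cycle;
\draw[red,very thick] (0,0.1)--(1,0);
\node at (-2.8,0.62) {$R$};
\node at (-2.0,0.42) {$\frac34R$};
\node at (1.5,-0.27) {$\psi_a(R)$};
\end{tikzpicture}
\caption{\textbf{One step of the construction.} The two tents over $[-1,1]$ are drawn in the center. For $a=(1,1)$, the segment $\psi_a([-1,1])$ is red and the rectangle $\psi_a(R)$ is shaded.}
\label{fig:R}
\end{figure}

Fix a smooth function $\chi$ with compact support in $(-3,3)\times(-8,8)$ that equals $1$ on $[-\frac52,\frac52]\times[-7,7]$, and set
\[
f(x+\iota y)=y\,\chi(x,y/\theta)\,.
\]
Then $f$ is supported in $R$, and $f(z)=\im z$ at all points within distance $\theta$ of $\frac34R$. Moreover $|\nabla f|=O(1)$, uniformly in $\theta$. Since $R$ has area $96\theta$ and $\frac34R$ has area $54\theta$, the number $s^2=\frac1{2\pi}\int|\nabla f|^2$ satisfies
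\begin{equation}\label{eq:s}
\theta\le s^2\le K\theta
\end{equation}
for an absolute constant $K$.

Now let $I$ be a segment with midpoint $m$ and length $2\ell$, and let $\Psi_\emptyset$ be a similarity mapping $[-1,1]$ onto $I$. For a word $\ba=a_1\cdots a_n\in\A^n$, $n\ge0$, with letters $a_k=(\tau_k,\sigma_k)$, put
\[
\Psi_\ba=\Psi_\emptyset\circ\psi_{a_1}\circ\cdots\circ\psi_{a_n}\,,\qquad I_\ba=\Psi_\ba([-1,1])\,,\qquad R_\ba=\Psi_\ba(R)\,,\qquad f_\ba=f\circ\Psi_\ba^{-1}\,.
\]
The map $\Psi_\ba$ has ratio $\ell\rho^n$, and $I_\ba\subseteq R_\ba\subseteq R_\emptyset\subseteq B_{4\ell}(m)$. We write $\ba^k=a_1\cdots a_k$ for the prefixes of $\ba$, with $\ba^0=\emptyset$. Given $\ba$ and $z\in R$, we also write
\[
z_k=\psi_{a_k}\circ\cdots\circ\psi_{a_n}(z)\quad(1\le k\le n)\,,\qquad z_{n+1}=z\,.
\]
All the $z_k$ lie in $R$, and $\Psi_\ba(z)=\Psi_{\ba^{k-1}}(z_k)$.

\begin{lemma}\label{lem:affine}
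Let $\ba\in\A^n$ and $1\le k\le n$. The closed $\theta\ell\rho^n$-neighborhood of $R_\ba$ is contained in $R_\emptyset$, and $f_{\ba^{k-1}}$ is affine on it. In addition, $f_{\ba^{k-1}}(\Psi_\ba(z))=\im z_k$ for $z\in R$.
\end{lemma}
\begin{proof}
By \eqref{eq:nested}, the map $\Psi_{\ba^{k-1}}^{-1}$ sends $R_\ba$ into $\frac34R$. It multiplies distances by at most $(\ell\rho^n)^{-1}$, so it sends the stated neighborhood to within distance $\theta$ of $\frac34R$. That region lies in $R$, and $f=\im$ on it.
\end{proof}

\subsection{The strategy}\label{sec:strategy}

Assume $B_{4\ell}(m)\subseteq\U$, and define $X_\ba=(h,f_\ba)_\nabla$ for every word $\ba$.

\begin{lemma}\label{lem:independent}
For each $\ba\in\A^n$, the variables $X_{\ba^0},\ldots,X_{\ba^{n-1}}$ are independent, each with law $N(0,s^2)$.
\end{lemma}
\begin{proof}
The Dirichlet energy is invariant under similarities, so \eqref{eq:G1} gives the variance. If $j<k$, then $\nabla f_{\ba^j}$ is constant on the support of $f_{\ba^k}$ by Lemma~\ref{lem:affine}. Since $\int\nabla f_{\ba^k}=0$, \eqref{eq:G1} shows that $X_{\ba^j}$ and $X_{\ba^k}$ are uncorrelated.
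\end{proof}

Let $P_0=I$. To obtain $P_{k+1}$ from $P_k$, replace each segment $I_\bb$ of $P_k$ by the tent $I_{\bb(-1,\sigma)}\cup I_{\bb(1,\sigma)}$, where $\sigma=1$ if $X_\bb<0$ and $\sigma=-1$ otherwise. Then $P_n$ is a polygonal path in $B_{4\ell}(m)$ that joins the endpoints of $I$ and has $2^n$ segments. We do not need it to be simple. Up to a null set, $P_n$ uses the segment indexed by $\ba\in\A^n$ exactly on the event
\[
E_\ba=\{\sigma_kX_{\ba^{k-1}}<0\mbox{ for }k=1,\ldots,n\}\,.
\]

\section{Multi-scale analysis on expected weight of paths}\label{sec:analysis}

From now on we set
\begin{equation}\label{eq:theta}
\theta=\Big(\frac{\gamma^2}{18\pi K}\Big)^{1/3}\qquad\mbox{and}\qquad t=\sqrt{\frac2\pi}\,\frac\gamma s\,.
\end{equation}
Thus $\theta^2$ is an absolute constant times $\gamma^{4/3}$. For small $\gamma$ we have $\theta\le1/4$ and $\gamma^2\le\theta^2/10$. By \eqref{eq:s},
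\begin{equation}\label{eq:t}
\frac{t\theta}2\ge\frac{\gamma\sqrt\theta}{\sqrt{2\pi K}}=3\theta^2\qquad\mbox{and}\qquad t^2\le\frac{\gamma^2}\theta\le\frac1{10}\,.
\end{equation}

\subsection{A product formula and its sum}

\begin{lemma}\label{lem:tilt}
Let $(Y,Z_1,\ldots,Z_n)$ be a centered Gaussian vector in which the $Z_k$ are independent with variance $s^2$. Then
\[
\E\big(\e^{\gamma Y}\one_{\{Z_1<0,\ldots,Z_n<0\}}\big)\le\e^{\gamma^2\var Y/2}\prod_{k=1}^n\tfrac12\e^{-t\cov(Y,Z_k)}\,.
\]
\end{lemma}
\begin{proof}
Under the measure with density $\e^{\gamma Y}/\E\e^{\gamma Y}$, the $Z_k$ are still independent Gaussians with variance $s^2$, and their means are $\gamma\cov(Y,Z_k)$. So the left hand side equals
\[
\e^{\gamma^2\var Y/2}\prod_{k=1}^n\Phi\big(-\gamma\cov(Y,Z_k)/s\big)\,,
\]
where $\Phi$ is the standard normal distribution function. The concave function $\log\Phi$ lies below its tangent at $0$. That is, $\Phi(-r)\le\frac12\e^{-r\sqrt{2/\pi}}$ for every real $r$.
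\end{proof}

For $\ba\in\A^n$ and $z\in R$, define
\[
q_\ba(z)=\prod_{k=1}^n\tfrac12\e^{-t\sigma_k\im z_k}\,.
\]

\begin{lemma}\label{lem:sum}
For all $n\ge1$ and $z\in R$, we have $\sum_{\ba\in\A^n}q_\ba(z)\le2^n\e^{-2n\theta^2}$.
\end{lemma}
\begin{proof}
Let $z=x+\iota y\in R$. Using \eqref{eq:coordinates}, the inequality $\cosh r\le\e^{r^2/2}$, and \eqref{eq:t} in turn, we get
\[
\frac14\sum_{a=(\tau,\sigma)\in\A}\e^{-t\sigma\im\psi_a(z)}=\e^{-t\theta/2}\cosh\frac{ty}2\cosh\frac{t\theta x}2\le\e^{-t\theta/2+10t^2\theta^2}\le\e^{-2\theta^2}\,.
\]
This is the case $n=1$. For $n\ge2$ we have $q_\ba(z)=q_{a_1}(z_2)\,q_{a_2\cdots a_n}(z)$, and the point $z_2\in R$ does not depend on $a_1$. Sum over $a_1$ first and use induction.
\end{proof}

\begin{proposition}\label{prop:key}
Assume $B_{4\ell}(m)\subseteq\U$. For $n\ge1$, $z\in R$ and $0<\delta\le\theta\ell\rho^n$,
\[
\sum_{\ba\in\A^n}\E\big(\e^{\gamma h_\delta(\Psi_\ba(z))}\one_{E_\ba}\big)\le(d_\U/\delta)^{\gamma^2/2}\,2^n\e^{-2n\theta^2}\,.
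\]
\end{proposition}
\begin{proof}
Fix $\ba$, and put $Y=h_\delta(\Psi_\ba(z))$ and $Z_k=\sigma_kX_{\ba^{k-1}}$. By Lemma~\ref{lem:affine}, the ball $B_\delta(\Psi_\ba(z))$ lies in $\U$ and $f_{\ba^{k-1}}$ is affine on it. The circle average of an affine function is its value at the center, so \eqref{eq:G2} gives $\cov(Y,Z_k)=\sigma_k\im z_k$. By Lemmas~\ref{lem:independent} and \ref{lem:tilt} and by \eqref{eq:G3}, the term indexed by $\ba$ is at most $(d_\U/\delta)^{\gamma^2/2}q_\ba(z)$. Now apply Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Let $\delta<\epsilon$.

\smallskip
\noindent\textbf{Step 1: a segment away from the boundary.} Suppose that $I=[u,u']$ satisfies $B_{4\ell}(m)\subseteq V$. We claim that
\begin{equation}\label{eq:segment}
\E D^\U_{\gamma,\delta}(u,u')\le2\ell\,(d_\U/\delta)^{\gamma^2/2}\Big(\frac{2\delta}{\theta\ell}\Big)^{\theta^2}\,.
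\end{equation}
If $\theta\ell<2\delta$, use the path $I$ itself and \eqref{eq:G3}. Otherwise let $n=\lfloor\log_2(\theta\ell/\delta)\rfloor\ge1$, so that $\delta\le\theta\ell\rho^n$. The path $P_n$ lies in $V$. By Proposition~\ref{prop:key}, its expected weight is
\[
\ell\rho^n\int_{-1}^1\sum_{\ba\in\A^n}\E\big(\e^{\gamma h_\delta(\Psi_\ba(x))}\one_{E_\ba}\big)dx\le2\ell\,(d_\U/\delta)^{\gamma^2/2}\big(2\rho\,\e^{-2\theta^2}\big)^n\,.
\]
By \eqref{eq:rho} we have $2\rho\,\e^{-2\theta^2}\le2^{-\theta^2}$. Since $2^{-n}\le2\delta/(\theta\ell)$, the claim follows.

\smallskip
\noindent\textbf{Step 2: arbitrary endpoints.} Let $o$ be the center of $V$, let $v\in V\setminus\{o\}$, and put $v_j=v+(\frac34)^j(o-v)$ for $j\ge0$. The segment $[v_{j+1},v_j]$ has half-length and midpoint
\[
\ell_j=\tfrac18\big(\tfrac34\big)^j|o-v|\,,\qquad m_j=v+\tfrac78\big(\tfrac34\big)^j(o-v)\,.
\]
Since $V$ is convex and contains both $v$ and $B_{1/2}(o)$, it contains the ball of radius $\frac7{16}(\frac34)^j$ about $m_j$. This radius exceeds $4\ell_j$ because $|o-v|\le1/\sqrt2$. Hence \eqref{eq:segment} applies to each of these segments. Also $D^\U_{\gamma,\delta}(v,v_j)\to0$ almost surely, because $h_\delta$ is bounded on $V$. Therefore
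\[
\E D^\U_{\gamma,\delta}(v,o)\le\sum_{j\ge0}\E D^\U_{\gamma,\delta}(v_{j+1},v_j)=O_{\gamma,\U}(1)\,\delta^{\theta^2-\gamma^2/2}\sum_{j\ge0}\ell_j^{1-\theta^2}=O_{\gamma,\U}\big(\delta^{\theta^2/2}\big)\,.
\]
By the triangle inequality, $\E D^\U_{\gamma,\delta}(v,w)\le\delta^{\theta^2/3}$ for all $v,w\in V$ once $\delta$ is small enough in terms of $(\gamma,\U,\epsilon)$. This proves the theorem with $c^*=\frac13(18\pi K)^{-2/3}$.\qed

\section{Proof of Theorem~\ref{thm:LQG}}\label{sec:LQG}

Cut $[v,w]$ into $\lceil8/\epsilon\rceil$ equal segments. Each has half-length $\ell\le1$ and satisfies $B_{4\ell}(m)\subseteq\U$. It suffices to show, for one such segment and $\delta<1$, that its endpoints are joined by a path covered by $O_{\gamma,\U}(\delta^{-1+\theta^2/2})$ many $(M_\gamma,\delta)$-balls in expectation.

We use $P_n$, where $n\ge1$ is the least integer with $4^{-n}\e^{-n\theta^2}\le\delta^2$. By minimality,
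\begin{equation}\label{eq:n}
2^{n-1}\le\delta^{-\log4/(\log4+\theta^2)}\le\delta^{-1+\theta^2/2}\,.
\end{equation}

\smallskip
\noindent\textbf{Step 1: the mass near the path.} Let $B\subseteq R$ be an open disc. By weak convergence in \eqref{eq:LQG}, $M_\gamma(\Psi_\ba(B))\le\liminf_jM_{\gamma,j}(\Psi_\ba(B))$. Apply Proposition~\ref{prop:key} at radius $2^{-j}$, integrate over $z\in B$, and use Fatou's lemma. This gives
\begin{equation}\label{eq:mass}
\sum_{\ba\in\A^n}\E\big(M_\gamma(\Psi_\ba(B))\one_{E_\ba}\big)\le d_\U^{\gamma^2/2}(\ell\rho^n)^2\,\mathrm{area}(B)\,2^n\e^{-2n\theta^2}\le d_\U^{\gamma^2/2}\,\mathrm{area}(B)\,2^n\delta^2\,,
\end{equation}
where the last step uses $\rho^{2n}\le4^{-n}\e^{n\theta^2}$ and the choice of $n$.

\smallskip
\noindent\textbf{Step 2: the covering.} Let $j_0=\lceil\log_2\theta^{-1}\rceil$. For a closed dyadic interval $T\subseteq[-1,1]$ of length $2^{-j}$ with $j\ge j_0$, let $B_T\subseteq R$ be the open disc of radius $2^{-j}$ about its midpoint. Call a pair $(\ba,T)$ with $\ba\in\A^n$ \emph{heavy} if $E_\ba$ occurs and $M_\gamma(\Psi_\ba(B_T))>\delta^2$. By Markov's inequality and \eqref{eq:mass}, the number $H$ of heavy pairs satisfies
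\[
\E H\le d_\U^{\gamma^2/2}\,2^n\sum_{j\ge j_0}2^{j+1}\pi4^{-j}=O_{\gamma,\U}(2^n)\,.
\]
In particular $H$ is almost surely finite.

Start with the $2^{n+j_0+1}$ pairs $(\ba,T)$ for which $E_\ba$ occurs and $T$ has length $2^{-j_0}$. As long as some pair in the collection is heavy, replace it by the two pairs obtained by halving $T$. We end with at most $2^{n+j_0+1}+H$ pairs, none of them heavy, whose segments $\Psi_\ba(T)$ cover $P_n$. Each such segment lies in a closed ball with rational center contained in $\Psi_\ba(B_T)$, and this is an $(M_\gamma,\delta)$-ball. The expected number of balls is thus $O_{\gamma,\U}(2^n)$, and \eqref{eq:n} completes the proof.\qed

\section{Adapting to the discrete Gaussian free field}\label{sec:discrete}

The construction carries over to the lattice because affine functions are also discrete harmonic. For functions on $\Z^2$, with $g'$ finitely supported, let
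\[
\mathcal E(g,g')=\frac14\sum_{\mathrm{edges}\ uu'}\big(g(u)-g(u')\big)\big(g'(u)-g'(u')\big)=\sum_ug'(u)\Big(g(u)-\frac14\sum_{u'\sim u}g(u')\Big)\,.
\]
Extend $\eta$ by zero outside $V_N$. The Green's function inverts the operator in the last bracket. So for $g,g'$ supported in $V_N\setminus\partial V_N$,
\begin{equation}\label{eq:discretecov}
\cov\big(\mathcal E(\eta,g),\mathcal E(\eta,g')\big)=\mathcal E(g,g')\,,\qquad\cov\big(\mathcal E(\eta,g),\eta_u\big)=g(u)\,.
\end{equation}
We also use the standard bound $\var\eta_u\le2C\log N$ for $N\ge2$, with $C$ an absolute constant (see \cite[Chapter 4]{LL10}). It gives $\E\e^{\gamma\eta_u}\le N^{C\gamma^2}$.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $v\neq w$, and let $\bar S$ be the convex hull of $S$. For $P\subseteq\bar S$, let $W(P)$ be the sum of $\e^{\gamma\eta_u}$ over all $u\in S$ within distance $2$ of $P$. If $P$ is a path from $v$ to $w$, then the corners of the closed unit cells of $\bar S$ that meet $P$ form a connected subset of $S$ containing $v$ and $w$. Hence $D^S_{\gamma,N}(v,w)\le W(P)$. Note that $W$ is subadditive under unions.

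\smallskip
\noindent\textbf{Step 1: the strategy on the lattice.} Let $I$ satisfy $B_{4\ell}(m)\subseteq\bar S$ and $\theta\ell\ge4$. Put $n=\lfloor\log_2(\theta\ell/2)\rfloor\ge1$, so that $\theta\ell\rho^n\ge2$. Consider a word $\bb$ of length $k<n$, and put $r=\ell\rho^k$. The function $f_\bb$ is supported in the interior of $\bar S$ and is $O(1/r)$-Lipschitz. Since $\theta r\ge2$, its support meets $O(\theta r^2)$ edges. Thus $\mathcal E(f_\bb,f_\bb)=O(\theta)$, with a constant that is uniform in $\theta\le1/4$. We may therefore take the constant $K$ in \eqref{eq:theta} large enough that $\mathcal E(f_\bb,f_\bb)\le K\theta$.

Redefine $s^2=K\theta$, which is consistent with \eqref{eq:s}, so that \eqref{eq:t} and Lemma~\ref{lem:sum} remain valid. Set
\[
X_\bb=\mathcal E(\eta,f_\bb)+\zeta_\bb\,,
\]
where the $\zeta_\bb$ are centered Gaussians, independent of each other and of $\eta$, with variances chosen so that $\var X_\bb=s^2$. By Lemma~\ref{lem:affine}, $f_\bb$ is discrete harmonic at every lattice point of $R_{\bb'}$ whenever $\bb$ is a proper prefix of a word $\bb'$ of length at most $n$. Hence $\mathcal E(f_\bb,f_{\bb'})=0$, and the conclusion of Lemma~\ref{lem:independent} holds by \eqref{eq:discretecov}. Define $P_n$ and $E_\ba$ from these variables as in Section~\ref{sec:strategy}.

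\smallskip
\noindent\textbf{Step 2: bounding the weight.} For $\ba\in\A^n$, there are $O(\ell\rho^n)$ points $u\in S$ within distance $2$ of $I_\ba$. Each can be written as $u=\Psi_\ba(z)$ with $z\in R$, because $\theta\ell\rho^n\ge2$. By \eqref{eq:discretecov} and Lemma~\ref{lem:affine}, $\cov(\eta_u,X_{\ba^{k-1}})=\im z_k$. Lemma~\ref{lem:tilt} then gives
\[
\E\big(\e^{\gamma\eta_u}\one_{E_\ba}\big)\le N^{C\gamma^2}q_\ba(z)\le\e^8N^{C\gamma^2}q_\ba(0)\,.
\]
For the second inequality, note that $z\mapsto z_k$ is $\rho^{n-k+1}$-Lipschitz, $|z|\le4$, $\sum_{j\ge1}\rho^j\le2$ and $t\le1$. Summing over $u$ and $\ba$ with Lemma~\ref{lem:sum}, we obtain
\begin{equation}\label{eq:discretesegment}
\E W(P_n)=O(1)\,N^{C\gamma^2}\ell\,\big(2\rho\,\e^{-2\theta^2}\big)^n=O_\gamma\big(N^{C\gamma^2}\ell^{1-\theta^2}\big)\,.
\end{equation}

\smallskip
\noindent\textbf{Step 3: arbitrary endpoints.} Join $v$ to the center of $\bar S$ through the points $v_j$ of Section~\ref{sec:mainproof}, with $\bar S$ in place of $V$. Let $J$ be the first index with $\theta\ell_J<4$. For $j<J$, use the path from Step 1 between $v_{j+1}$ and $v_j$. The remaining piece $[v,v_J]$ has length $8\ell_J<32/\theta$. We traverse it in a straight line, at expected cost $O_\gamma(N^{C\gamma^2})$. Do the same for $w$. Since $\ell_j\le(\frac34)^jN$, summing \eqref{eq:discretesegment} yields
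\[
\E D^S_{\gamma,N}(v,w)=O_\gamma\big(N^{1-\theta^2+C\gamma^2}\big)\,.
\]
For small $\gamma$ we have $C\gamma^2\le\theta^2/2$, so this is at most $N^{1-\theta^2/3}$ for all $N$ large enough in terms of $\gamma$.
\end{proof}

\end{document}
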